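# The Burge correspondence is an affine crystal isomorphism: a proof by rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang and Kwon proved that Burge's correspondence, from Lusztig data of type $D_n$ to tableaux with even columns, is an isomorphism of $D_n^{(1)}$-crystals. We give a short proof. The set of tableaux is multiplicity free as a $\mathfrak{gl}_{n-1}$-crystal, so the Kashiwara operators that made the earlier proofs difficult need not be checked. We also give short proofs of their polytope model of the Kirillov–Reshetikhin crystal $B^{n,s}$ and their analogue of Greene's formula.

## 1. Introduction

Burge [Bu] gave a bijection between loopless multigraphs and semistandard tableaux with columns of even length. The multigraphs are also the Lusztig data of the quantum nilpotent subalgebra of $U_q(D_n)$ attached to the Levi subalgebra $\mathfrak{gl}_n$. The main theorem of Jang and Kwon [JK] says that Burge's map is an isomorphism of affine crystals. It is the type $D$ counterpart of results of Lascoux [La] and Kwon [Kw] on RSK.

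**Previous proofs.** The proof in [JK, §5.4] compares Burge insertion with a skew RSK correspondence. It uses two algorithms that glue a recording tableau to an insertion tableau, a case analysis, and a separate argument for the node $n$. Jang, Kwon and Uruno [JKU, §7] extend this comparison to superalgebras. These are the only proofs I know.

The path formulas of [JK] rest on the Berenstein–Zelevinsky trail formula [BZ]. Jang and Scrimshaw [JS] recently extended the Kirillov–Reshetikhin model to all special nodes, and their path formulas also use trails.

**What is new.** The theorems below are those of [JK], at full strength. The contribution is a simpler proof, based on one observation:

> A tableau with even columns is determined by its entries smaller than $n$.

It follows that at most one weight-preserving map from Lusztig data to such tableaux commutes with $e_1,\dots,e_{n-2}$. Burge's map is one, by induction on $n$. The spin representation supplies another, which commutes with all of $e_1,\dots,e_n$. So the two agree.

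The proof needs no recording tableau or gluing algorithm, and it never computes how $e_{n-1}$, $e_n$ or $e_0$ interacts with insertion. It assumes no result of [JK] or [Kw], nor even that Burge's map is bijective. For the shape formula, a five-case check on one braid move replaces the trail formula.

The underlying multiplicity-freeness is classical: $S(\mathbb C^{n-1}\oplus\Lambda^2\mathbb C^{n-1})$ contains each irreducible polynomial $GL_{n-1}$-module once. Related uniqueness arguments appear in [FOS, JS] for Kirillov–Reshetikhin crystals and in [BGW] for RSK.

## 2. The statement

Let $\mathfrak g=\mathfrak{so}_{2n}$, with simple roots $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $1\le i<n$ and $\alpha_n=\epsilon_{n-1}+\epsilon_n$. Put $\alpha_0=-\epsilon_1-\epsilon_2$ and $\varpi_n=\frac12\sum_k\epsilon_k$. Statements involving the node $0$ are for $n\ge4$. Elsewhere we allow $n\ge2$, for the sake of induction.

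The Kashiwara operators $e_i,f_i$ are mutually inverse partial maps. When we say that a map *commutes* with one of them, we include that either side is defined exactly when the other is.

The *bracket rule* acts on a string of signs as follows. Match the signs $+$ and $-$ as opening and closing brackets. Then $e$ changes the rightmost unmatched $-$ to $+$, and $f$ changes the leftmost unmatched $+$ to $-$.

**Lusztig data.** Let $\Delta=\{(i,j):1\le i<j\le n\}$, and identify $(i,j)$ with the root $\epsilon_i+\epsilon_j$. Order $\Delta$ by decreasing $j$, then by decreasing $i$. Give $(i,j)$ the letter $n-j+i$, except that $(n-1,n),(n-3,n-2),\dots$ get the letter $n$. The resulting word $\mathbf i$ is the reduced word whose roots are $\Delta$ in this order. Complete it to a reduced word of the longest element $w_0$.

Let $\mathbf B=\mathbf B_n\subset B(\infty)$ consist of the elements whose Lusztig datum vanishes outside $\Delta$. Its elements are the arrays $c=(c_{ij})\in\mathbb N^\Delta$, of weight $-\sum c_{ij}(\epsilon_i+\epsilon_j)$. We write $c_{ji}=c_{ij}$.

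The operators of colours $1,\dots,n$ are those of $B(\infty)$, undefined when they leave $\mathbf B$. The operator $e_0$ adds $1$ to $c_{12}$. Put
$$\mathbf B^s=\{c\in\mathbf B:\varepsilon_n^*(c)\le s\},\qquad c^\vee_{ij}=c_{n+1-j,\,n+1-i}.$$

**Tableaux.** Let $\mathcal T=\mathcal T_n$ be the set of semistandard tableaux with entries in $[n]=\{1,\dots,n\}$ and all columns of even length. Let $\mathcal T^s$ consist of those with at most $s$ columns. The entry $k$ has weight $-\epsilon_k$. The word $w(T)$ reads the columns from left to right, each from bottom to top. The operators are given by the bracket rule, with the following signs.

* For $1\le i<n$, read $i+1$ as $+$ and $i$ as $-$ in $w(T)$. Thus $e_i$ changes an $i$ into $i+1$. The same rule applies to words and to skew tableaux.
* For $i=n$, list the columns from left to right, followed by infinitely many empty columns. A column is $+$ if it contains neither $n-1$ nor $n$, and $-$ if it contains both. Changing its sign adds or removes these two entries.

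The second rule preserves $\mathcal T$. Indeed, for adjacent columns of equal length, a $+$ on the right forces a $+$ on the left, and a $-$ on the left forces a $-$ on the right. So $f_n$ acts on the leftmost column of some length, and $e_n$ on the rightmost. All lengths are even, so the result is again a semistandard tableau.

Let $T^\vee$ be $T$ rotated by $180^\circ$, with each entry $k$ replaced by $n+1-k$. The set $\mathcal T^\vee$ has operators of colours $1,\dots,n-1$ as above, and we put $e_0(T^\vee)=(f_nT)^\vee$. Knuth equivalence identifies $\mathcal T^\vee$ with $\mathcal T$, and so gives $\mathcal T$ all the colours $0,\dots,n$.

On both $\mathbf B$ and $\mathcal T$, the functions $\varepsilon_1,\dots,\varepsilon_n,\varphi_0$ are string lengths, and the others are determined by the weight. Hence a weight-preserving bijection that commutes with the $e_i$ is a crystal isomorphism.

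**Burge's map.** Start with the empty tableau. For $j=2,\dots,n$ in turn, and for $i=j-1,\dots,1$ in turn, do the following $c_{ij}$ times: column-insert $i$, then put $j$ directly below the new box. Call the result $K(c)$. The mirror algorithm is $K'(c)=K(c^\vee)^\vee$. Both preserve weights.

**Theorem 1** ([JK, Theorem 4.6, Corollaries 4.7 and 4.8]).

1. *$K:\mathbf B\to\mathcal T$ is an isomorphism for the colours $1,\dots,n$, and $\varepsilon_n^*(c)$ is the number of columns of $K(c)$.*
2. *$K':\mathbf B\to\mathcal T^\vee$ is an isomorphism for the colours $0,\dots,n-1$.*
3. *$K(c)$ and $K'(c)$ are Knuth equivalent.*

*Hence $K$ is an isomorphism of $D_n^{(1)}$-crystals, and it restricts to isomorphisms $\mathbf B^s\to\mathcal T^s$.*

To recover the notation of [JK], rotate all tableaux by $180^\circ$ and bar their entries. Then $\mathbf B,K,K'$ become $\mathbf B^J,\kappa^{\searrow},\kappa^{\nwarrow}$. Their row reading gives the same operators as our column reading. (In the arXiv text, the tie-breaking inequality in the biword order for $\kappa^{\nwarrow}$ is misprinted. It must be the mirror of that for $\kappa^{\searrow}$ for the output to be semistandard.)

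## 3. Standard facts

The proof of Theorem 1 uses the following general facts.

**(F1) Lusztig data** [Lu, Sa]. In simply-laced finite type, each reduced word of $w_0$ orders the positive roots as $\beta_1,\dots,\beta_N$ and identifies $B(\infty)$ with $\mathbb N^N$. If $\beta_1=\alpha_i$, then $f_i$ adds $1$ to the first coordinate. If $\beta_N=\alpha_i$, then $\varepsilon_i^*$ is the last coordinate.

Reduced words are connected by two kinds of moves. Consecutive orthogonal roots, which correspond to commuting letters, may be swapped along with their coordinates. Consecutive roots $\gamma,\gamma+\alpha,\alpha$ may be reversed. This replaces letters $aba$ by $bab$ and changes the coordinates in these three places by
$$(x,y,z)\longmapsto(y+z-\mu,\ \mu,\ x+y-\mu),\qquad \mu=\min(x,z).\tag{1}$$

**(F2) Highest weight crystals** [Ka, KN]. For dominant $\Lambda$ there is a bijection
$$B(\Lambda)\to\{b\in B(\infty):\varepsilon_i^*(b)\le\langle\Lambda,h_i\rangle\text{ for all }i\}$$
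that commutes with all $e_i$ and shifts weights by $-\Lambda$ [Ka, Proposition 8.2].

A tensor product of crystals $B(\Lambda)$ is a disjoint union of such crystals. Its operators follow the bracket rule, each factor contributing $-^{\varepsilon_i}+^{\varphi_i}$.

The spin crystal $B(\varpi_n)$ consists of the even subsets $C\subset[n]$, of weight $\varpi_n-\sum_{k\in C}\epsilon_k$. Whenever possible, $e_i$ replaces $i$ by $i+1$ for $i<n$, and $e_n$ removes $n-1$ and $n$.

**(F3) Type A** [Fu, LLT]. Let $P(w)$ be the tableau Knuth equivalent to the word $w$.

* The map $P$ commutes with the type $A$ operators. Column-inserting $a$ into $T$ gives $P(a\,w(T))$. The map $T\mapsto P(w(T^\vee))$ is a shape-preserving involution.
* Exactly one tableau of shape $\lambda$ with entries in $[m]$ is *highest*, meaning that $e_1,\dots,e_{m-1}$ are undefined on it. It has $\lambda_k$ entries equal to $m+1-k$. In particular, a highest tableau is determined by its weight.
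* If $a$ and then $a'\le a$ are column-inserted, the second bumping route lies weakly above the first and ends strictly further right [Fu, §A.2].

## 4. Proof of Theorem 1

For a tableau $U$ with entries in $[n-1]$, let $\widehat U$ be obtained by putting $n$ below every column of odd length. Then $U\mapsto\widehat U$ is a bijection from **all** tableaux with entries in $[n-1]$ to $\mathcal T_n$. Its inverse deletes the entries $n$, so it commutes with $e_1,\dots,e_{n-2}$.

**Lemma 2 (rigidity).** *Let $X\subset\mathbf B$ be stable under $e_1,\dots,e_{n-2}$. At most one weight-preserving map $\psi:X\to\mathcal T$ commutes with these operators.*

*Proof.* These operators raise any element of $X$ to an element $c$ on which all of them are undefined. They are injective, so it suffices to show that $\psi(c)$ is determined. Write $\psi(c)=\widehat U$. Then $U$ is a highest tableau with entries in $[n-1]$, and its weight is read off from that of $c$. By (F3), this determines $U$. ∎

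The next two lemmas are known, and we prove them for completeness. For the first see [JK, §3.1–3.2]; the method of part (b) is due to Salisbury, Schultze and Tingley [SST]. For the second see [KN, Kw].

**Lemma 3.**

(a) $\mathbf B=\{b\in B(\infty):\varepsilon_i^*(b)=0\text{ for }1\le i<n\}$.

(b) *For $1\le i<n$, let $\sigma_i(c)$ be the concatenation of the blocks*
$$-^{c_{k,i}}\ +^{c_{k,i+1}}\qquad(k=n,n-1,\dots,1;\ \ k\ne i,i+1).$$
*Then $e_i$ and $f_i$ act on $\mathbf B$ by the bracket rule on $\sigma_i(c)$. Changing a sign in block $k$ moves one unit between $c_{k,i}$ and $c_{k,i+1}$.*

*Proof.* (a) Let $\mathfrak l=\mathfrak{gl}_n$, with longest Weyl group element $w_{\mathfrak l}$. The word $\mathbf i$ represents $u=w_{\mathfrak l}w_0$. Its completions are obtained by appending any reduced word $\mathbf j$ of $w_{\mathfrak l}$, relabelled by $\alpha_j\mapsto u^{-1}\alpha_j$. The roots that follow $\Delta$ are then the roots of $\mathbf j$.

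By (F1), changing $\mathbf j$ fixes the coordinates of $b$ on $\Delta$. The other coordinates transform as the Lusztig data of one element $b_{\mathfrak l}\in B_{\mathfrak l}(\infty)$. Any $\alpha_i$ with $i<n$ can be made the last root, so $\varepsilon_i^*(b)=\varepsilon_i^*(b_{\mathfrak l})$. These numbers all vanish exactly when $b_{\mathfrak l}$ is the highest element, that is, when its datum is zero.

(b) Call $\epsilon_k+\epsilon_{i+1},\ \epsilon_k+\epsilon_i$ the *$k$-th pair*, for $k\neq i,i+1$. All other roots of $\Delta$ are orthogonal to $\alpha_i$. For $k>i+1$ the pair is consecutive. For $k=i-1,\dots,1$ in turn, move $(k,i)$ left until it directly follows $(k,i+1)$. It passes only roots $(k',i+1)$ with $k'<k$, which are orthogonal to it. Now all pairs are consecutive, in decreasing order of $k$.

Choose $\mathbf j$ with first root $\alpha_i$, and move this root to the front by the moves of (F1). Its coordinate $z$ starts at $0$. By (1), passing a pair with coordinates $(x,y)=(c_{k,i+1},c_{k,i})$ replaces $z$ by $y+\max(z-x,0)$. So $z$ always counts the unmatched signs $-$ in the string of blocks already passed.

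At the front, $e_i$ lowers this coordinate by $1$ if it is positive, and is undefined otherwise. Now undo the moves. Lowering the first output of (1) by $1$ changes the input to
$$(x,y,z-1)\ \text{ if }z>x,\qquad (x+1,y-1,z)\ \text{ if }z\le x.$$
This is the bracket rule for $e_i$. The rule for its inverse $f_i$ follows. ∎

**Lemma 4.** *For each $s\ge0$ there is a weight-preserving bijection $\phi_s:\mathbf B^s\to\mathcal T^s$ that commutes with $e_1,\dots,e_n$.*

*Proof.* Send $T\in\mathcal T^s$ to $C_1\otimes\dots\otimes C_s\in B(\varpi_n)^{\otimes s}$, where the $C_k$ are its columns from left to right, padded with empty ones. This injection shifts weights by $s\varpi_n$. The bracket rules on the two sides coincide, except that $f_n$ is undefined on the tensor product when it would create column $s+1$. So the map commutes with all $e_i$, and its image is a union of connected components.

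If $C_1\otimes\dots\otimes C_s$ is highest, then so is $C_1$. Thus $C_1$ is empty, and so is $T$. The image is therefore a single copy of $B(s\varpi_n)$. By (F2) and Lemma 3(a), this is $\mathbf B^s$ with weights shifted by $s\varpi_n$. ∎

**Proof of Theorem 1(1).** We use induction on $n$. We claim that $K$ takes values in $\mathcal T$ and commutes with $e_1,\dots,e_{n-2}$. This is clear for $n=2$.

For $n\ge3$, let $c'\in\mathbf B_{n-1}$ be the restriction of $c$, and put
$$\rho=1^{c_{1n}}\,2^{c_{2n}}\cdots(n-1)^{c_{n-1,n}}.$$
The last stage of Burge's algorithm inserts the letters of $\rho$ into $K(c')$ in weakly decreasing order. By (F3), the new boxes lie in distinct columns, and no bumping route meets an $n$ placed below an earlier new box. Since $K(c')$ has even columns,
$$K(c)=\widehat U,\qquad\text{where }U=P\big(\rho\,w(K(c'))\big).$$
So $K$ is the composite
$$c\ \longmapsto\ \rho\otimes c'\ \longmapsto\ \rho\otimes K(c')\ \longmapsto\ U\ \longmapsto\ \widehat U .$$
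Each arrow commutes with $e_i$ for $1\le i\le n-2$. For the first, Lemma 3(b) shows that $\sigma_i(c)$ is the sign string of $\rho$ followed by $\sigma_i(c')$. The second commutes by induction, the third by (F3), and the fourth by the remark before Lemma 2. This proves the claim.

By Lemma 2, $K$ agrees with $\phi_s$ on $\mathbf B^s$ for every $s\ge0$. Since $\mathbf B=\bigcup_s\mathbf B^s$ and $\mathcal T=\bigcup_s\mathcal T^s$, both assertions of (1) follow.

**Proof of (2).** For $1\le i<n$, the string $\sigma_{n-i}(c^\vee)$ is $\sigma_i(c)$ reversed, with the signs exchanged. The same holds for the sign strings of $T^\vee$ and $T$. So $\vee$ exchanges $e_i$ with $f_{n-i}$ on both sides. This also holds for $i=0$: on tableaux by definition, and on $\mathbf B$ because $f_n$ adds $1$ to $c_{n-1,n}$. Thus (2) follows from (1).

**Proof of (3).** By (2) and (F3), $c\mapsto P(w(K'(c)))$ is a weight-preserving map $\mathbf B\to\mathcal T$ that commutes with $e_1,\dots,e_{n-1}$. By Lemma 2 it equals $K$. ∎

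## 5. The companion theorems

The main theorem is now proved. This section derives the remaining principal results of [JK].

### 5.1. Kirillov–Reshetikhin crystals

Here we use one more known fact [KKMMNN, FOS]. The Kirillov–Reshetikhin crystal $B^{n,s}$ is the crystal of a finite-dimensional $U_q'(D_n^{(1)})$-module, and for the colours $1,\dots,n$ it is $B(s\varpi_n)$. The symmetry argument below follows [JK], with Lemma 2 supplying the uniqueness step.

**Corollary 5** ([JK, Theorem 4.3]). *For $s\ge1$, the crystal graph $\mathbf B^s$, with weights shifted by $s\varpi_n$, is isomorphic to $B^{n,s}$.*

*Proof.* Call the shifted crystal $X$. By (F2) and Lemma 3(a), there is an isomorphism $\psi:X\to B^{n,s}$ for the colours $1,\dots,n$.

By Theorem 1(3), $K(c^\vee)$ and $K(c)$ have the same shape, so $\vee$ preserves $X$. It exchanges $e_i$ with $f_{n-i}$. On weights it fixes $\varpi_n$ and sends $\alpha_i$ to $-\alpha_{n-i}$. Hence, for the colours $0,\dots,n-1$, the crystal $X$ is a relabelled dual of $B(s\varpi_n)$.

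For these colours, $X$ and $B^{n,s}$ are therefore crystals of finite-dimensional modules, and $\psi$ shows that their characters agree. So there is an isomorphism $\psi':X\to B^{n,s}$ for the colours $0,\dots,n-1$. Lemma 2 gives $K\psi^{-1}\psi'=K$ on $\mathbf B^s$. Hence $\psi=\psi'$. ∎

### 5.2. The shape formula

Draw $\Delta$ as a triangle of dots, with $(i,j)$ in row $r=n-j+i$ from the top and in position $p=n+1-j$ from the left. Row $r$ has positions $1,\dots,r$, for $1\le r\le n-1$.

A *path* descends one row at a time, from position $p$ to $p$ or $p+1$, and ends in the bottom row. A *double path* is the union of two paths that share their first dot, share no other dot, and end at adjacent dots. A single bottom dot also counts as a double path; this is needed when $2l=n$ below. For $S\subset\Delta$ write $c(S)=\sum_{(i,j)\in S}c_{ij}$.

**Theorem 6** ([JK, Theorems 3.12 and 4.9]). *Let $\lambda$ be the shape of $K(c)$, and let $1\le l\le n/2$. Then*
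$$\lambda_1+\lambda_3+\dots+\lambda_{2l-1}=\max\ c(\mathbf p_1\cup\dots\cup\mathbf p_l),\tag{2}$$
*where the maximum is over families of disjoint double paths with $\mathbf p_k$ starting in row $2k-1$. Moreover, $\varepsilon_n^*(c)$ is the maximum of $c(\mathbf p)$ over all double paths $\mathbf p$. So $B^{n,s}$ is realized on the lattice points of the polytope given by $c\ge0$ and $c(\mathbf p)\le s$ for all $\mathbf p$.*

*Proof.* The dots in positions $2k-1$ and $2k$ form a double path $\mathbf q_k$ starting in row $2k-1$. If $2l=n$, the $\mathbf q_k$ cover $\Delta$, and both sides of (2) equal $c(\Delta)$. So assume $2l<n$.

The *level* of a letter $a$ is $\min(a,n-1)$. Thus the letter of a dot in row $r$ has level $r$. Call a word *good* if:

* (G1) it has $\max(r-2l,0)$ letters of each level $r$;
* (G2) its letters of levels $r$ and $r+1$ alternate, for $2l\le r\le n-2$;
* (G3) its letters of level $n-1$ read $n,n-1,n,\dots$.

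Call $D\subset\Delta$ *good* if the corresponding subword of $\mathbf i$ is good. (Such sets are type $D$ excited Young diagrams [IN], but we do not use this.)

**Step 1. The good sets are the complements of the unions in (2).**

Call the dots outside $D$ *holes*. Condition (G1) says that the first $2l$ rows consist of holes and that each later row has $2l$ holes. Assume this.

For $2l\le r\le n-2$, let $H(p)$ and $H'(p)$ count the holes in positions $\le p$ of rows $r$ and $r+1$. Our order reads these two rows by increasing position, with the lower dot first in each position. Condition (G2) says that the number of dots of $D$ read in row $r+1$, minus the number read in row $r$, is always $0$ or $1$. This is equivalent to
$$H'(p)\le H(p)\le H'(p+1)\qquad\text{for all }p.$$
Equivalently, if the $t$-th hole of row $r$ has position $p$, then the $t$-th hole of row $r+1$ has position $p$ or $p+1$. Disjoint paths keep their left-to-right order. So (G2) says that the holes from row $2l$ downward form $2l$ disjoint paths.

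Condition (G3) says that each dot of $D$ in the bottom row has an even number of holes to its left. Equivalently, the ends of the $2l$ paths split into adjacent pairs.

A family as in (2) covers the first $2l$ rows, by counting, and so gives such a system of paths. Conversely, given such a system, prolong the $t$-th path upward in position $t$ as far as row $t$. Joining the tops of paths $2k-1$ and $2k$ gives $\mathbf p_k$.

Hence the right side of (2) is $c(\Delta)-m(c)$, where $m(c)=\min_{D\text{ good}}c(D)$.

**Step 2. We have $m(e_ic)=m(c)$ whenever $1\le i<n$ and $e_ic$ is defined.**

This is a min-plus version of the nil-Temperley–Lieb computation in [BFZ]. Good words have three properties.

(i) *A good word begins with $n$ and ends with the last letter of $\mathbf i$.* Each alternation in (G2) begins and ends with level $r+1$, so the first and last letters have level $n-1$. Now use (G3) and $n-1-2l\equiv n-1\pmod 2$.

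(ii) *A good word has no factor $aa$ or $aba$.* Two letters of level $r\le n-2$ are separated by letters of levels $r-1$ and $r+1$. Two equal letters of level $n-1$ are separated by the other letter of that level and by a letter $n-2$.

(iii) *Swapping adjacent commuting letters preserves goodness.* By (G2), $n-1$ and $n$ are never adjacent. So the levels of the swapped letters differ by at least $2$.

For any word with a coordinate on each letter, let $m$ be the least coordinate sum of a good subword. By (iii), commutation moves preserve $m$.

Consider a move $aba\to bab$, with $(x,y,z)\mapsto(x',y',z')$ as in (1). By (ii), a good subword meets these three places in one of five words. Their least costs are as follows.

| | empty | $a$ | $b$ | $ab$ | $ba$ |
|---|---|---|---|---|---|
| in $aba$ | $0$ | $\min(x,z)$ | $y$ | $x+y$ | $y+z$ |
| in $bab$ | $0$ | $y'$ | $\min(x',z')$ | $y'+z'$ | $x'+y'$ |

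The two rows agree by (1). So this move also preserves $m$.

In the proof of Lemma 3(b), the moves involve only $\mathbf i$ and the one letter that follows it. That letter differs from the last letter of $\mathbf i$, because the word is reduced. By (i), appending it does not change $m$.

After the moves, the word begins with $i\ne n$, and the data of $c$ and $e_ic$ differ only in the first coordinate. By (i), no good subword uses that place. So $m(e_ic)=m(c)$.

**Step 3. Evaluation at a highest element.**

Both sides of (2) are now invariant under $e_1,\dots,e_{n-1}$, so we may assume that these operators are undefined on $c$.

Put $\lambda_1,\lambda_3,\lambda_5,\dots$ on the dots $(n-1,n),(n-3,n-2),\dots$, and $0$ elsewhere. These are exactly the dots with letter $n$. Every string $\sigma_i$ of this array has the form $+^x-^y$ with $x\ge y$, so $e_1,\dots,e_{n-1}$ are undefined on it. Its weight is that of the highest tableau of shape $\lambda$. By Theorem 1 and (F3), it equals $c$.

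By (G1) and (G3), a good set $D$ omits exactly $l$ dots with letter $n$. Hence
$$c(\Delta\setminus D)\le\lambda_1+\lambda_3+\dots+\lambda_{2l-1}.$$
Equality holds when $\Delta\setminus D=\mathbf q_1\cup\dots\cup\mathbf q_l$. This proves (2).

Finally, $\varepsilon_n^*(c)=\lambda_1$ by Theorem 1. A double path that starts below the apex is contained in one that starts a row higher: add a dot immediately above its start, together with that dot's other lower neighbour. So the formula for $\varepsilon_n^*$ is the case $l=1$ of (2). The polytope description then follows from Corollary 5. ∎
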